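\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimp}{dim_p}
\DeclareMathOperator{\udim}{\overline{dim}_{loc}}
\DeclareMathOperator{\ldim}{\underline{dim}_{loc}}
\DeclareMathOperator{\udens}{\overline{dens}}
\DeclareMathOperator{\ldens}{\underline{dens}}
\DeclareMathOperator{\dist}{dist}
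\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title{Sharp upper conical density estimates for general measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the logarithm of the best constant in the upper conical density theorem for measures on $\R^n$ of dimension $s>m$, and we find its exact asymptotics for narrow cones as $s$ approaches $m$. We also prove a two-sided conical density theorem for all non-atomic measures. This answers a question of Cs\"ornyei, K\"aenm\"aki, Rajala, and Suomala.
\end{abstract}

\maketitle

\section{Introduction}

A measure of dimension greater than $m$ cannot avoid the narrow cones around $(n-m)$-planes at all small scales. For Hausdorff measures, theorems of this kind go back to Marstrand \cite{Mar}, Salli \cite{Sal}, and Mattila \cite{Mat88}. K\"aenm\"aki and Suomala \cite{KS11,KS08} extended them to non-symmetric cones and to packing type measures. The version for general measures is due to Cs\"ornyei, K\"aenm\"aki, Rajala, and Suomala \cite[Theorem 4.1]{CKRS}. Put
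\[
  \Theta(x,r)=\inf_{\substack{\theta\in S^{n-1}\\ V\in G(n,n-m)}}
  \frac{\mu\bigl(X(x,r,V,\alpha)\setminus H(x,\theta,\alpha)\bigr)}{\mu\bigl(B(x,r)\bigr)},
\]
where the cones are those defined in \S\ref{sec:not}. Their theorem provides $c=c(n,m,s,\alpha)>0$ such that
\begin{equation}\label{eq:basic}
  \limsup_{r\downarrow0}\Theta(x,r)\ge c\quad\text{for $\mu$-almost every $x$}
\end{equation}
whenever $\dimh(\mu)\ge s>m$. K\"aenm\"aki, Rajala, and Suomala \cite{KRS} showed that packing dimension suffices here. Sahlsten, Shmerkin, and Suomala \cite{SSS} showed that the estimate holds on a positive proportion of scales. K\"aenm\"aki, Sahlsten, and Shmerkin \cite{KSS} then identified $(s-m)/(n-m)$ as the sharp proportion.

These works do not determine the size of $c$. The proof in \cite{CKRS} yields a value which is doubly exponentially small in $1/(s-m)$, and the ergodic argument of \cite{KSS} yields no value. Let $1\le m<s\le n$, and let $c_*=c_*(n,m,s,\alpha)$ be the largest constant for which \eqref{eq:basic} holds for every measure with $\dimh(\mu)\ge s$. We shall prove that for small $\alpha$ and for the whole range of $s$,
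\[
  \log\frac1{c_*}\quad\text{is comparable to}\quad\frac{\log(1/\alpha)}{s-m},
\]
with constants depending only on $n$. Moreover,
\[
  c_*=\alpha^{(m\kappa+o(1))/(s-m)}\quad\text{as $s\downarrow m$ and $\alpha\downarrow0$},
\]
where
\begin{equation}\label{eq:kappa}
  \kappa=m(n-m)+\min\{m,n-m\}+(n-m-1).
\end{equation}
In the plane, for instance, $c_*=\alpha^{(2+o(1))/(s-1)}$. The three terms of $\kappa$ come from the choice of $V$, from the area of a steep Lipschitz graph, and from the choice of $\theta$. It turns out that a single measure can exploit all three at once.

Section \ref{sec:not} contains the notation and three lemmas on dyadic cubes. Section \ref{sec:gen} deals with the case $m=0$, in which no assumption on the dimension is needed. There we answer \cite[Question 5.1]{CKRS} affirmatively: every non-atomic measure gives a definite share of the mass of some small balls to two opposite narrow cones. In Section \ref{sec:conical} we prove our main estimate, Theorem \ref{thm:main}. It gives \eqref{eq:basic} with an explicit constant under an assumption on the packing dimension only. It also gives explicit constants for all proportions of scales below the one found in \cite{KSS}. In Section \ref{sec:ex} we construct the measures which show that these results are sharp in the sense above. The exact power of $\alpha$ for a fixed $s<n$ is left open.

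\section{Notation and preliminaries}\label{sec:not}

Our notation for cones follows \cite{CKRS}. We write $G(n,d)$ for the set of $d$-dimensional linear subspaces of $\R^n$, $\proj_V$ for the orthogonal projection onto $V$, and $B(x,r)$ for a closed ball. For a subspace $V$, a unit vector $\theta$, and $0<\alpha\le1$, let
\begin{align*}
  X(x,V,\alpha)&=\{y:\dist(y-x,V)<\alpha|y-x|\},\\
  H(x,\theta,\alpha)&=\{y:(y-x)\cdot\theta>\alpha|y-x|\},\\
  X^+(x,\theta,\alpha)&=\{y:(y-x)\cdot\theta>(1-\alpha^2)^{1/2}|y-x|\}.
\end{align*}
The intersections of $X(x,V,\alpha)$ and $X^+(x,\theta,\alpha)$ with $B(x,r)$ are denoted by $X(x,r,V,\alpha)$ and $X^+(x,r,\theta,\alpha)$. Whenever $m\in\{1,\ldots,n-1\}$ is given, we put
\[
  d=n-m,\qquad q=\min\{m,d\},\qquad\text{so that}\quad\kappa=md+q+d-1.
\]
Logarithms are to base $2$. We write $f\lesssim g$ if $f\le Cg$ with $C$ depending only on $n$.

Measures are finite, non-zero, and Borel regular. As the results are local, they extend at once to Radon measures. The lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\downarrow0$ are denoted by $\ldim(\mu,x)$ and $\udim(\mu,x)$. Their essential infima are $\dimh(\mu)$ and $\dimp(\mu)$, and $\udim(\mu,x)\le n$ almost everywhere; see \cite[\S10]{Fal97}. For a set $U$ of non-negative integers, $\ldens U$ and $\udens U$ are the lower and upper limits of $\#(U\cap[0,l))/l$ as $l\to\infty$.

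Let $\QQ_j$ be the family of half-open dyadic cubes of side $2^{-j}$, and let $Q_j(x)$ be its member containing $x$. For a cube $Q$, let $Q^*$ be the concentric cube whose side is $4n+1$ times as long. Fix an integer $h$ with $\sqrt n\le2^h<2n$. Then
\begin{equation}\label{eq:cubeball}
  Q\subset B(x,2^{h-j})\subset Q^*\quad\text{for }x\in Q\in\QQ_j.
\end{equation}

The next three lemmas are variants of tools used in \cite{SSS}. We include the proofs because the dependence on the parameters matters for us.

\begin{lemma}\label{lem:lln}
Let $b\in\N$ and $\delta>0$. Suppose that each $E_j$ is a union of cubes from $\QQ_{j+b}$ and that $\mu(E_j\cap Q)\le\delta\mu(Q)$ for all $Q\in\QQ_j$. Then $\udens\{j:x\in E_j\}\le\delta$ for $\mu$-almost every $x$.
\end{lemma}

\begin{proof}
The function $\mathbf 1_{E_j}(x)-\mu(E_j\cap Q_j(x))/\mu(Q_j(x))$ is constant on the cubes of $\QQ_{j+b}$ and has integral zero over each cube of $\QQ_j$. Along a residue class modulo $b$, these functions are therefore uniformly bounded martingale differences. Their averages tend to zero almost everywhere by the strong law of large numbers \cite[\S VII.9]{Fel}.
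\end{proof}

\begin{lemma}\label{lem:doubling}
There is $C_0=C_0(n)$ such that every measure has a translate $\mu$ with the following property. If $0<\delta<1$, then for $\mu$-almost every $x$,
\[
  \udens\bigl\{j:\mu(Q_j(x)^*)>(C_0/\delta)^{n+1}\mu(Q_j(x))\bigr\}\le\delta.
\]
\end{lemma}

\begin{proof}
The sequence $(2^jx)_j$ is equidistributed modulo $\Z^n$ for Lebesgue almost every $x$. By Fubini's theorem we can translate the measure so that this is true for $\mu$-almost every $x$.

Let $i$ be the least integer with $2^i\ge12n^2/\delta$. If $Q_j(x)^*\not\subset Q_{j-i}(x)$, then $2^{j-i}x$ is, modulo $\Z^n$, within $3n2^{-i}$ of the boundary of the unit cube. Such $j$ have upper density at most $6n^22^{-i}\le\delta/2$. By Lemma \ref{lem:lln}, those $j$ for which $\mu(Q_j(x))<\delta2^{-ni-1}\mu(Q_{j-i}(x))$ also have upper density at most $\delta/2$. For the remaining $j$ we have $\mu(Q_j(x)^*)\le2^{ni+1}\delta^{-1}\mu(Q_j(x))$, and the claim follows.
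\end{proof}

\begin{lemma}\label{lem:dim}
Let $a\in\N$ and $N\ge2^{am}$. For each $j\ge0$ and $Q\in\QQ_j$, let $S(Q)\subset Q$ be a union of at most $N$ cubes from $\QQ_{j+a}$. Put $U(x)=\{j:x\notin S(Q_j(x))\}$. Then
\[
  \udim(\mu,x)\le\frac{1+\log N}{a}+d\,\udens U(x)
\]
for $\mu$-almost every $x$. The same holds with $\ldim$ and $\ldens$ in place of $\udim$ and $\udens$.
\end{lemma}

\begin{proof}
Let $p_j(x)=2^{-an-1}$ if $j\in U(x)$, and $p_j(x)=1/(2N)$ otherwise. This function is constant on the cubes of $\QQ_{j+a}$, and its values on the subcubes of a given $Q\in\QQ_j$ add up to at most $1$. For $l\equiv i\pmod a$ with $0\le i<a$, define
\[
  w(Q_l(x))=\mu(Q_i(x))\,p_i(x)\,p_{i+a}(x)\cdots p_{l-a}(x).
\]
Then $\sum_{Q\in\QQ_l}w(Q)\le\mu(\R^n)$. By the Borel--Cantelli lemma, almost every $x$ satisfies $\mu(Q_l(x))\ge l^{-2}w(Q_l(x))$ for all large $l$. Multiply these inequalities for the generations $l,\ldots,l+a-1$. Since $an\le\log N+ad$, we obtain
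\begin{align*}
  -a\log\mu(Q_l(x))&\le-\sum_{j<l}\log p_j(x)+o(l)\\
  &\le l(1+\log N)+ad\,\#\bigl(U(x)\cap[0,l)\bigr)+o(l).
\end{align*}
Both claims now follow from \eqref{eq:cubeball}.
\end{proof}

\section{A two-sided estimate for non-atomic measures}\label{sec:gen}

For $m=0$, the estimate \eqref{eq:basic} holds for all measures by \cite[Theorem 3.1]{CKRS}. The stronger statement with two opposite narrow cones was obtained in \cite{CKRS} for measures of positive dimension, with a constant depending on the dimension. Question 5.1 of that paper asks whether it holds for all non-atomic measures. We show that it does.

Let $K=K(n,\alpha)$ be the least number of lines $\ell\in G(n,1)$ for which the cones $X(0,\ell,\alpha)$ cover $\R^n\setminus\{0\}$. Note that $K\lesssim\alpha^{1-n}$.

\begin{theorem}\label{thm:two}
Let $n\in\N$, $0<\alpha\le1$, and $c=2^{-K}/(3^{n+3}K)$. If $\mu$ is a non-atomic measure on $\R^n$, then for $\mu$-almost every $x$ there is $\theta=\theta(x)\in S^{n-1}$ such that
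\[
  \limsup_{r\downarrow0}\frac{\min\bigl\{\mu\bigl(X^+(x,r,\theta,\alpha)\bigr),\mu\bigl(X^+(x,r,-\theta,\alpha)\bigr)\bigr\}}{\mu\bigl(B(x,r)\bigr)}\ge c.
\]
\end{theorem}

The proof adapts to measures the labelling argument by which Erd\H os and Szekeres \cite{ES} and Erd\H os and F\"uredi \cite{EF} find large angles in finite sets.

\begin{proof}
Let $\theta_1,\ldots,\theta_K$ be unit vectors spanning the lines in the definition of $K$. Suppose that the claim fails. Then there are $r_0>0$ and a Borel set $F$ of positive measure such that
\[
  \min_\pm\mu\bigl(X^+(x,r,\pm\theta_i,\alpha)\bigr)\le c\mu\bigl(B(x,r)\bigr)
\]
for all $x\in F$, $0<r<r_0$, and $i$. Almost every $z\in F$ is a density point of $F$ \cite[Corollary 2.14]{Mat95} and has $\udim(\mu,z)\le n$. Hence we find $z$ and $r<r_0/2$ for which $E=F\cap B(z,r)$ satisfies
\[
  \mu\bigl(B(z,3r)\bigr)\le3^{n+1}\mu\bigl(B(z,r)\bigr)\le2\cdot3^{n+1}\mu(E).
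\]
Let $\nu=\mu|_E/\mu(E)$ and $\eps=2\cdot3^{n+1}c$. Since $E\subset B(x,2r)\subset B(z,3r)$ for $x\in E$, we have
\begin{equation}\label{eq:onelight}
  \min_\pm\nu\bigl(X^+(x,\pm\theta_i,\alpha)\bigr)\le\eps\quad\text{for all $x\in E$ and all $i$}.
\end{equation}

Label each $x\in E$ by $I(x)=\{i:\nu(X^+(x,\theta_i,\alpha))>\eps\}$, and let $P$ be the set of pairs $(x,y)\in E\times E$ with $I(x)=I(y)$. There are at most $2^K$ labels, so the Cauchy--Schwarz inequality gives $(\nu\times\nu)(P)\ge2^{-K}$.

Fix $i$ and consider the pairs in $P$ with $y\in X^+(x,\theta_i,\alpha)$. Those with $i\notin I(x)$ have measure at most $\eps$, by integration in $y$. For the others $i\in I(y)$, and so $\nu(X^+(y,-\theta_i,\alpha))\le\eps$ by \eqref{eq:onelight}. As $x\in X^+(y,-\theta_i,\alpha)$, integration in $x$ shows that these pairs also have measure at most $\eps$.

Every pair of distinct points is of the type just considered for some $i$, after interchanging the two points if necessary. The diagonal is a null set because $\nu$ has no atoms. Thus
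\[
  2^{-K}\le(\nu\times\nu)(P)\le4K\eps=\tfrac89\,2^{-K},
\]
which is absurd.
\end{proof}

The exponential dependence on $\alpha^{1-n}$ is necessary; see Example \ref{ex:two}.

\section{Measures of dimension greater than $m$}\label{sec:conical}

We now turn to $m\ge1$. Recall the definition of $\kappa$ from \eqref{eq:kappa}.

\begin{theorem}\label{thm:main}
There is $C=C(n)\ge1$ with the following property. Let $m\in\{1,\ldots,n-1\}$, $m<s\le n$, $0<\alpha\le1$, and
\[
  c=(\alpha/C)^{\frac{m\kappa}{s-m}+\kappa+1}.
\]
Let $\mu$ be any measure on $\R^n$, and put $\GG(x)=\{j\in\N:\Theta(x,2^{-j})>c\}$. Then
\begin{equation}\label{eq:main}
  \udens\GG(x)>\frac{\udim(\mu,x)-s}{n-m}\quad\text{and}\quad
  \ldens\GG(x)>\frac{\ldim(\mu,x)-s}{n-m}
\end{equation}
for $\mu$-almost every $x$. In particular, \eqref{eq:basic} holds with this $c$ whenever $\dimp(\mu)\ge s$.
\end{theorem}

We begin by reducing the family of cones to a finite one.

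\begin{lemma}\label{lem:net}
There is a family $\mathcal W$ of pairs $(W,e)$, where $W\in G(n,d)$ and $e\in W\cap S^{n-1}$, such that $\#\mathcal W\lesssim\alpha^{-(md+d-1)}$ and every set $X(0,V,\alpha)\setminus H(0,\theta,\alpha)$ with $V\in G(n,d)$ contains one of the sets
\[
  Y(W,e)=\bigl\{v\ne0:\dist(v,W)\le\tfrac\alpha4|v|\text{ and }v\cdot e\le\tfrac\alpha4|v|\bigr\},\qquad(W,e)\in\mathcal W.
\]
\end{lemma}

\begin{proof}
Let $W$ run through an $\alpha/4$-net of the $md$-dimensional manifold $G(n,d)$ in the metric $\|\proj_V-\proj_W\|$. Let $e$ run through an $\alpha/4$-net of $W\cap S^{n-1}$. Given $V$ and $\theta$, choose $W$ within $\alpha/4$ of $V$. Write $\proj_W\theta=te'$ with $0\le t\le1$ and $e'\in W\cap S^{n-1}$, and choose $e$ within $\alpha/4$ of $e'$. If $v\in Y(W,e)$, then $\dist(v,V)\le\alpha|v|/2$ and
\[
  v\cdot\theta\le t\,v\cdot e'+\dist(v,W)\le\tfrac34\alpha|v|.\qedhere
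\]
\end{proof}

Given $\eps>0$, call $x\in\spt(\mu)$ \emph{$j$-thin} if $\Theta(x,2^{h-j})<\eps$. The next lemma says that, apart from a set of small measure, the thin points of a cube can be covered as efficiently as a surface of area $\alpha^{-\kappa}$. As in \cite[Theorem 2.4]{KS08}, we cut the cube into tubes. In each tube we use one extreme point, as in \cite[Theorem 3.1]{CKRS} and \cite[\S2]{FKS}, instead of the lemma of Erd\H os and F\"uredi. This avoids a factor exponential in $\alpha^{1-d}$.

\begin{lemma}\label{lem:cover}
There is $C_1=C_1(n)\ge1$ with the following property. Let $a,b\in\N$ with $2^{-b}\sqrt n\le\alpha$, and put $N=C_1\alpha^{-\kappa}2^{am}$. For $Q\in\QQ_j$, let $Z(Q)$ be the union of those cubes of $\QQ_{j+a+b}$ which lie in $Q$ and contain a $j$-thin point. Then there is a union $S(Q)\subset Q$ of at most $N$ cubes from $\QQ_{j+a}$ such that
\[
  \mu\bigl(Z(Q)\setminus S(Q)\bigr)\le N\eps\mu(Q^*).
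\]
\end{lemma}

\begin{proof}
By scaling we may assume that $j=0$. By Lemma \ref{lem:net} and \eqref{eq:cubeball}, we can assign to each thin point $x\in Q$ a pair $(W,e)\in\mathcal W$ with
\begin{equation}\label{eq:witness}
  \mu\bigl(Q\cap(x+Y(W,e))\bigr)\le\eps\mu(Q^*).
\end{equation}
Let $\rho=2^{-a}$. Put $\tau=\rho$ if $d\le m$, and $\tau=\alpha\rho$ if $d>m$. Partition each $W^\perp$ into cubes of diameter $\tau$, and call their preimages under $\proj_{W^\perp}$ tubes. Divide the thin points of $Q$ into classes according to their pair $(W,e)$ and the tube that contains them. The number of classes is $\lesssim\alpha^{-(md+d-1)}\tau^{-m}$.

In each class choose a point $x$ for which $x\cdot e$ is within $\tau$ of its supremum over the class. If $y\in Q$ is within $\tau$ of a point of this class, then
\[
  \dist(y-x,W)\le2\tau\quad\text{and}\quad(y-x)\cdot e\le2\tau.
\]
Hence either $y\in x+Y(W,e)$, or $y$ belongs to
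\[
  D=\{y:\dist(y-x,W)\le2\tau\text{ and }|y-x|<8\tau/\alpha\}.
\]
The number of cubes of $\QQ_a$ that meet $D$ is $\lesssim\alpha^{-d}$ if $\tau=\rho$, and $\lesssim1$ if $\tau=\alpha\rho$. Let $S(Q)$ be the union of those subcubes of $Q$ in $\QQ_a$ which meet one of the sets $D$. In both cases, the number of these cubes and the number of classes are $\lesssim\alpha^{-\kappa}\rho^{-m}$, and so they are at most $N$ for a suitable $C_1$.

Every point of $Z(Q)$ is within $\sqrt n2^{-a-b}\le\tau$ of a thin point of $Q$. Therefore $Z(Q)\setminus S(Q)$ is covered by at most $N$ sets of the form appearing in \eqref{eq:witness}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may translate $\mu$ as in Lemma \ref{lem:doubling}. Let $a$ be the least integer greater than $\log(4C_1\alpha^{-\kappa})/(s-m)$. Take $b$ and $N$ as in Lemma \ref{lem:cover}, and put
\[
  \delta=\frac1{2na},\qquad\Lambda=(C_0/\delta)^{n+1},\qquad\eps=\frac{\delta}{\Lambda N}.
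\]
Since $a\lesssim\log(2/\alpha)/(s-m)$, we have $a^{n+2}\lesssim\alpha^{-1}2^{1/(s-m)}$. Hence
\[
  \eps^{-1}\lesssim a^{n+2}\alpha^{-\kappa}2^{am}\lesssim\alpha^{-\kappa-1}\,2^{1/(s-m)}\,(4C_1\alpha^{-\kappa})^{m/(s-m)}.
\]
It follows that $\eps>c$ if $C=C(n)$ is large enough.

Apply Lemma \ref{lem:cover} to every dyadic cube. Call $Q$ doubling if $\mu(Q^*)\le\Lambda\mu(Q)$, and let $E_j$ be the union of the sets $Z(Q)\setminus S(Q)$ over the doubling cubes $Q\in\QQ_j$. Then $E_j$ is a union of cubes from $\QQ_{j+a+b}$, and $\mu(E_j\cap Q)\le\delta\mu(Q)$ for all $Q\in\QQ_j$.

Suppose that $x\in\spt(\mu)$, $j>h$, and $x\notin S(Q_j(x))$. If $x$ is not $j$-thin, then $j-h\in\GG(x)$. If $x$ is $j$-thin, then either $Q_j(x)$ is not doubling or $x\in E_j$. By Lemmas \ref{lem:doubling} and \ref{lem:lln}, the last two possibilities together have upper density at most $2\delta$ for almost every $x$. Lemma \ref{lem:dim} and the choice of $a$ now give
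\begin{align*}
  \udim(\mu,x)&\le\frac{1+\log N}{a}+2d\delta+d\,\udens\GG(x)\\
  &\le m+\frac{\log(4C_1\alpha^{-\kappa})}{a}+d\,\udens\GG(x)<s+d\,\udens\GG(x).
\end{align*}
The same computation applies to $\ldim$ and $\ldens$, which proves \eqref{eq:main}. If $\dimp(\mu)\ge s$, then $\udens\GG(x)>0$ almost everywhere, and \eqref{eq:basic} follows.
\end{proof}

\begin{remark}
Suppose that $\dimh(\mu)\ge t>m$ and $0\le p<(t-m)/(n-m)$. Theorem \ref{thm:main} with $s=t-p(n-m)$ shows that $\Theta(x,2^{-j})>c$ for a set of $j$ of lower density greater than $p$. Thus every proportion below the one in \cite{KSS} is attained with an explicit power of $\alpha/C$.
\end{remark}

\section{Examples and open problems}\label{sec:ex}

Our main task in this section is to show that the coefficient $m\kappa$ in Theorem \ref{thm:main} cannot be lowered.

\begin{theorem}\label{thm:sharp}
Let $m\in\{1,\ldots,n-1\}$ and $0<\eta\le1$. There are $C_\eta,\alpha_\eta>0$, depending only on $n$ and $\eta$, with the following property. For all $0<\alpha<\alpha_\eta$ and $m<s\le n$ there is a measure $\mu$ on $\R^n$ with $\dimh(\mu)\ge s$ such that
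\begin{equation}\label{eq:sharp}
  \Theta(x,r)\le\alpha^{\frac{m\kappa-\eta}{s-m}-C_\eta}
\end{equation}
for all $x\in\spt(\mu)$ and all small $r>0$.
\end{theorem}

\begin{corollary}\label{cor:sharp}
There is $\alpha_0=\alpha_0(n)>0$ such that
\[
  \frac{\log(1/\alpha)}{s-m}\lesssim\log\frac1{c_*(n,m,s,\alpha)}\lesssim\frac{\log(1/\alpha)}{s-m}
\]
whenever $1\le m<s\le n$ and $0<\alpha<\alpha_0$. Moreover,
\[
  \lim_{\substack{s\downarrow m\\ \alpha\downarrow0}}\,(s-m)\,\frac{\log c_*(n,m,s,\alpha)}{\log\alpha}=m\kappa.
\]
\end{corollary}

\begin{proof}
The upper bounds follow from Theorem \ref{thm:main}, and the lower bound in the limit follows from Theorem \ref{thm:sharp}. Lebesgue measure on a ball shows that $c_*\lesssim\alpha^m$. Combining this with Theorem \ref{thm:sharp} for $\eta=1$, we get for small $\alpha$
\[
  \frac{\log c_*}{\log\alpha}\ge\max\Bigl\{\frac m2,\frac{m\kappa-1}{s-m}-C_\eta\Bigr\}\gtrsim\frac1{s-m},
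\]
since $\kappa\ge2$.
\end{proof}

In particular, for $m\ge1$ and small $\alpha$ there is no constant independent of $s$. This is in contrast with Theorem \ref{thm:two}.

To prove Theorem \ref{thm:sharp}, we build a union of $m$-dimensional discs of total area almost $\alpha^{-\kappa}$ in which every point has an empty cone. The first step is a Venetian blind construction in the spirit of Davies \cite{Dav} and Falconer \cite{Fal86}, written here in terms of digit expansions. We then iterate it by means of an anisotropic rescaling, of the kind used for point--line pairs in \cite{CPZ}.

Write the points of $\R^n$ as $(y,z)\in\R^m\times\R^d$. For an $m\times d$ matrix $A$, put
\[
  \pi_A(y,z)=y-Az,\qquad V_A=\ker\pi_A\in G(n,d).
\]
For vectors and matrices, $|\cdot|_\infty$ is the largest modulus of an entry and $|\cdot|_1$ is the sum of the moduli of the entries. In the next lemma, $\|\cdot\|$ is the operator norm induced by $|\cdot|_\infty$, so that $\|AU\|\le|A|_\infty|U|_1$. For $M\in\N$, let $\mathcal A_M$ be the set of the $M^{md}$ matrices of size $m\times d$ with entries in $\{0,1/M,\ldots,(M-1)/M\}$.

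\begin{lemma}\label{lem:blind}
There is $c_1=c_1(n)>0$ such that for every $M\in\N$ there are $0<\eps\le1/M$ and finite sets $P_a\subset[-2,2]^n$, $a\in\mathcal A_M$, with the following properties. If $a\in\mathcal A_M$ and $|A-a|_\infty\le1/(8M)$, then
\begin{enumerate}
\item $|\pi_A(p-p')|_\infty\ge\eps/2$ for all distinct $p,p'\in P_a$;
\item at least $c_1\eps^{-m}$ points $p\in P_a$ satisfy $|\pi_A(p-p')|_\infty\ge M\eps$ for all $p'\in P_{a'}$ and all $a'\ne a$.
\end{enumerate}
\end{lemma}

We call the points in (2) \emph{$A$-free}.

\begin{proof}
Put $\gamma=3md$, and fix $c_1=c_1(n)>0$ with $2c_1\le e^{-6\gamma m}$. We shall choose an integer $L\ge6\gamma$ large in terms of $M$, and then an integer $R\ge8L$ large in terms of $M$ and $L$. Let $\eps=R^{-L}$ and $R'=\lfloor(1-2\gamma/L)R\rfloor$.

Let $\mathcal U$ be the set of $d\times m$ matrices with at most one non-zero entry, of modulus at most $2M$. It is a union of $2md$ segments of length $2M$ issuing from $0$. Walk out and back along each of them, and divide the walk into $L-1$ steps of length $\Delta=8mdM/(L-1)$. We may assume that $\Delta<1/2$. This gives matrices $U_1=0,U_2,\ldots,U_L\in\mathcal U$ which are $\Delta$-dense in $\mathcal U$ for the norm $|\cdot|_1$ and satisfy $|U_{l+1}-U_l|_1\le\Delta$.

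Let $P_a$ consist of the points $(y,z)$ with
\[
  z=\sum_{l=1}^LR^{-l}U_lt_l,\qquad y=az+\sum_{l=1}^LR^{-l}t_l,\qquad t_l\in\{0,\ldots,R'-1\}^m.
\]
As $U_1=0$, we have $|z|_\infty\le4M/R$, and so $P_a\subset[-2,2]^n$ for large $R$. For every $A$,
\begin{equation}\label{eq:digits}
  \pi_A(y,z)=\sum_{l=1}^LR^{-l}F_lt_l,\quad\text{where}\quad F_l=I-(A-a)U_l.
\end{equation}

Suppose that $|A-a|_\infty\le1/(8M)$. Then $\|F_l-I\|\le1/4$ and $\|F_{l+1}-F_l\|\le2md/L$. Consequently,
\[
  \|F_l^{-1}\|\le\tfrac43,\qquad\|F_l^{-1}F_j\|\le2,\qquad\|F_l^{-1}F_{l+1}\|\le1+\gamma/L.
\]
Consider two strings of digits which first differ at position $l$, and let $v$ be the difference of the corresponding sums \eqref{eq:digits}. If $l=L$, then $|v|_\infty\ge3\eps/4$. If $l<L$, then
\[
  R^l|F_l^{-1}v|_\infty\ge1-\Bigl(1+\frac\gamma L\Bigr)\Bigl(1-\frac{2\gamma}L\Bigr)-\frac4R\ge\frac1L,
\]
and so $|v|_\infty\ge3R^{-l}/(4L)\ge\eps$. This proves (1). It also shows that distinct strings give distinct points, whence
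\begin{equation}\label{eq:count}
  \#P_a=(R')^{mL}\ge(1-3\gamma/L)^{mL}\eps^{-m}\ge2c_1\eps^{-m}.
\end{equation}

Now let $a'\ne a$, and redefine $F_j=I-(A-a')U_j$. Since $|A-a'|_\infty\le2$, we have $\|F_j\|\le5M$. Some entry $g$ of $A-a'$, say in position $(i,k)$, satisfies $1/(2M)\le|g|\le2$. Choose $l$ so that $U_l$ has its non-zero entry $u$ in position $(k,i)$ and $|u-1/g|\le\Delta$. The matrix $(A-a')U_l$ has rank one and trace $ug$. Therefore
\[
  |\det F_l|=|1-ug|\le2\Delta.
\]
In the formula \eqref{eq:digits} for $P_{a'}$, the terms beyond position $l$ add up to a vector of norm at most $10MR^{-l}$. Hence the $2M\eps$-neighbourhood of $\pi_A(P_{a'})$, in the norm $|\cdot|_\infty$, is covered by $R^{m(l-1)}$ translates of the $12MR^{-l}$-neighbourhood of $R^{1-l}F_l([0,1]^m)$. Its volume is thus at most $2\Delta+C(n,M)/R$.

Choosing first $L$ and then $R$, we make the union of these neighbourhoods over all $a'\ne a$ have volume at most $2^{-m}c_1$. If $p\in P_a$ is not $A$-free, then the open cube of side $\eps/2$ centred at $\pi_A(p)$ lies in this union. These cubes are disjoint by (1), so there are at most $c_1\eps^{-m}$ such points $p$. Together with \eqref{eq:count}, this gives (2).
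\end{proof}

\begin{lemma}\label{lem:discs}
There is $c_0=c_0(n)\in(0,1]$ with the following property. For each $0<\eta\le1$ there is $C'=C'(n,\eta)$ such that for all $\alpha$ small enough in terms of $n$ and $\eta$, there are $\sigma\in[\alpha^{C'},1)$ and a family $\DD$ of $m$-dimensional discs of radius $\sigma$ in $B(0,1)$, at mutual distances at least $\sigma$, with
\[
  \#\DD\ge\alpha^{-\kappa+\eta}\sigma^{-m}.
\]
Furthermore, for each $x\in\bigcup\DD$ there are $V_x\in G(n,d)$ and $\theta_x\in S^{n-1}$ such that
\begin{gather}
  \max\{\dist(x'-x,V_x),(x'-x)\cdot\theta_x\}\ge2\alpha|x'-x|\quad\text{for all }x'\in\textstyle\bigcup\DD,\label{eq:empty}\\
  \dist(v,V_x)\ge c_0|v|\quad\text{for all }v\in\R^m\times\{0\}.\label{eq:transversal}
\end{gather}
\end{lemma}

\begin{proof}
We shall choose $M$ in terms of $n$ and $\eta$, and then $J\in\N$ in terms of $\alpha$. Take $\eps$ and $P_a$ from Lemma \ref{lem:blind}, and put
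\[
  w=\frac1{16M},\qquad\delta=\frac{M\eps}{36n},\qquad\beta=w^J.
\]
Note that $\delta w=\eps/(576n)$. For $p\in P_a$, the map
\[
  T_{a,p}(y,z)=p+\delta(wy+az,z)
\]
sends $[-3,3]^n$ into itself.

Given $a_0,\ldots,a_{J-1}\in\mathcal A_M$, put $A_j=\sum_{i=j}^{J-1}w^{i-j}a_i$ and $A=A_0$. Then $|A_j-a_j|_\infty\le2w=1/(8M)$. Call a word $\omega=(a_j,p_j)_{j=0}^{J-1}$ \emph{admissible} if each $p_j\in P_{a_j}$ is $A_j$-free. Choosing first the $a_j$ and then the $p_j$, we see that there are at least $(c_1M^{md}\eps^{-m})^J$ admissible words. Let $T_\omega=T_{a_0,p_0}\circ\cdots\circ T_{a_{J-1},p_{J-1}}$. The composition of the first $j$ of these maps has the linear part
\begin{equation}\label{eq:linear}
  \Phi_j(y,z)=\delta^j\Bigl(w^jy+\sum_{i<j}w^ia_iz,\,z\Bigr).
\end{equation}
In particular, $\Phi_J(y,z)=\delta^J(\beta y+Az,z)$, and $\pi_A\circ\Phi_j=(\delta w)^j\pi_{A_j}$ for $j<J$. Since $|A|_\infty\le2$, the shear $(y,z)\mapsto(y+Az,z)$ and its inverse have norm $\lesssim1$, and
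\begin{equation}\label{eq:pidist}
  \dist(v,V_A)\gtrsim|\pi_A(v)|\quad\text{for all }v\in\R^n.
\end{equation}

Let $E$ be a maximal $2n\beta$-separated subset of $S^{d-1}$, so that $\#E\gtrsim\beta^{1-d}$. For $u\in\R^m$, write $u^\flat=(u_1,\ldots,u_q,0,\ldots,0)\in\R^d$. For $e\in E$ and $i\in\{0,\ldots,\beta^{-2}-1\}^m$, define the \emph{slat}
\[
  \Sigma_{e,i}=\bigl\{\bigl(\beta^2(i+u),\,e+\beta^2u^\flat\bigr):u\in[0,\tfrac12]^m\bigr\}\subset[-3,3]^n.
\]
Let $\Gamma$ be the union of the sets $T_\omega(\Sigma_{e,i})$ over all slats and all admissible words. For $x=T_\omega(y,z)$ with $(y,z)\in\Sigma_{e,i}$, put $V_x=V_A$ and $\theta_x=(0,-e)$. Then \eqref{eq:transversal} follows from \eqref{eq:pidist}. We claim that for some $c_2=c_2(n)\in(0,1]$,
\begin{equation}\label{eq:emptybeta}
  \max\{\dist(x'-x,V_x),(x'-x)\cdot\theta_x\}\ge c_2\delta\beta|x'-x|
\end{equation}
for every $x'=T_{\omega'}(y',z')\in\Gamma$, where $(y',z')\in\Sigma_{e',i'}$. There are three cases.

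Suppose first that $\omega'\ne\omega$, and let $j$ be the first position at which the words differ. For $\xi\in[-3,3]^n$ and $p'\in P_{a'}$, the vector $\pi_{A_j}(T_{a',p'}(\xi)-p')$ has $|\cdot|_\infty$-norm at most $9n\delta=M\eps/4$. If $a'=a_j$, its norm is at most $9n\delta w=\eps/64$. We use Lemma \ref{lem:blind}(1) if $a_j'=a_j$, and the freeness of $p_j$ otherwise. In either case,
\[
  |\pi_{A_j}(T_{a_j',p_j'}(\xi')-T_{a_j,p_j}(\xi))|_\infty\ge\eps/4\ge\delta w\quad\text{for all }\xi,\xi'\in[-3,3]^n.
\]
By \eqref{eq:linear}, it follows that $|\pi_A(x'-x)|\ge(\delta w)^{j+1}$, whereas $|x'-x|\lesssim\delta^j$. Since $w^{j+1}\ge\beta$, this and \eqref{eq:pidist} give \eqref{eq:emptybeta}.

Suppose next that $\omega'=\omega$ and $e'=e$. Then $|z'-z|_\infty\le|y'-y|_\infty$, whether or not the two slats coincide. Thus $|x'-x|\lesssim\delta^J|y'-y|$, whereas $|\pi_A(x'-x)|=\delta^J\beta|y'-y|$. Again \eqref{eq:emptybeta} follows from \eqref{eq:pidist}.

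Finally, suppose that $\omega'=\omega$ and $e'\ne e$. Since $|e'-e|\ge2n\beta$, we have $|x'-x|\lesssim\delta^J|e'-e|$ and
\[
  (x'-x)\cdot\theta_x\ge\delta^J\bigl(\tfrac12|e'-e|^2-\tfrac12\sqrt n\beta^2\bigr)\ge\tfrac14\delta^J|e'-e|^2.
\]
This completes the proof of \eqref{eq:emptybeta}.

The same three computations show that distinct sets $T_\omega(\Sigma_{e,i})$ are at distance $\gtrsim\delta^J\beta^3$ from each other. Each of these sets is the image under a shear as above of a rectangle with $q$ sides of length at least $\delta^J\beta^2/2$ and $m-q$ sides of length $\delta^J\beta^3/2$. Let $\sigma$ be a small multiple of $\delta^J\beta^3$, the factor depending only on $n$. Then each set contains $\gtrsim\beta^{-q}$ discs of radius $\sigma$, and we may choose all the discs at mutual distances at least $\sigma$. For the resulting family $\DD$,
\[
  \sigma^m\,\#\DD\gtrsim(\delta^J\beta^3)^m\cdot(c_1M^{md}\eps^{-m})^J\cdot\beta^{1-d-2m}\cdot\beta^{-q}=c_3^J\beta^{-\kappa},
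\]
where $c_3=c_1(576n)^{-m}16^{-md}$ does not depend on $M$.

Fix $M$ so large that $c_3\ge w^{\eta/2}$. Then $\sigma^m\#\DD\gtrsim\beta^{-\kappa+\eta/2}$. For small $\alpha$, let $J$ be the largest integer with $c_2\delta w^J\ge2\alpha$. Now \eqref{eq:emptybeta} implies \eqref{eq:empty}. Also, $\beta$ is comparable to $\alpha$ and $\delta^J$ is a fixed power of $\beta$, with constants depending only on $n$ and $\eta$. After scaling by $1/(3\sqrt n)$, all the claims hold for small $\alpha$.
\end{proof}

We now tile the discs with tiny copies of the whole configuration and iterate.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Apply Lemma \ref{lem:discs} with $\eta'=\eta/(2m)$ in place of $\eta$. We may assume that $\alpha\le c_0/2$. Put
\[
  b=12/c_0,\qquad\lambda=\alpha^{(\kappa-2\eta')/(s-m)},\qquad\text{so that}\quad\lambda^m=\alpha^{(m\kappa-\eta)/(s-m)}.
\]
If $\lambda>\sigma/(8b)$, then the right-hand side of \eqref{eq:sharp} is at least $1$ for a suitable $C_\eta$, and Lebesgue measure on a ball will do. So assume that $\lambda\le\sigma/(8b)$.

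Choose a maximal $b\lambda$-separated subset of each disc in $\DD$. Let $Z$ be the union of these sets, and let $N=\#Z$. Then $N\gtrsim\alpha^{-\kappa+\eta'}\lambda^{-m}$. Hence, for small $\alpha$,
\[
  N\ge\alpha^{-\kappa+2\eta'}\lambda^{-m}=\lambda^{-s}.
\]
For $\zeta\in Z$, let $S_\zeta(x)=\zeta+\lambda O_\zeta x$, where $O_\zeta$ is an orthogonal map taking $\R^m\times\{0\}$ to the plane parallel to the disc that contains $\zeta$. Let $F\subset B(0,2)$ be the attractor of these similitudes. The sets $F_\zeta=S_\zeta(F)\subset B(\zeta,2\lambda)$ are at mutual distances at least $\lambda$. The self-similar probability measure $\mu$ on $F$ with equal weights therefore has dimension $\log N/\log(1/\lambda)\ge s$.

For $x\in F_\zeta$, put $Y(x)=X(x,V_\zeta,\alpha)\setminus H(x,\theta_\zeta,\alpha)$. If $x'\in F$ and $|x'-x|>12\lambda/\alpha$, then \eqref{eq:empty} gives
\[
  \max\{\dist(x'-x,V_\zeta),(x'-x)\cdot\theta_\zeta\}\ge2\alpha(|x'-x|-4\lambda)-4\lambda>\alpha|x'-x|,
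\]
and so $x'\notin Y(x)$. Consequently,
\begin{equation}\label{eq:lightcone}
  \mu(Y(x))\le\mu\bigl(B(x,12\lambda/\alpha)\bigr)\lesssim\alpha^{-n}N^{-1}.
\end{equation}
On the other hand, $B(x,\sigma/2)$ contains $F_{\zeta'}$ for every $\zeta'\in Z\cap B(\zeta,\sigma/4)$. Hence
\begin{equation}\label{eq:heavyball}
  \mu\bigl(B(x,\sigma/2)\bigr)\gtrsim(\sigma/\lambda)^mN^{-1}.
\end{equation}

Now let $x=S_\zeta(x_1)$ with $x_1\in F$, and let $\lambda\sigma/2<r\le\sigma/2$. The set $S_\zeta(Y(x_1))$ has the form $X(x,V,\alpha)\setminus H(x,\theta,\alpha)$. Suppose that $\zeta'\ne\zeta$ and $x'\in F_{\zeta'}\cap B(x,r)$. Then $|\zeta'-\zeta|<\sigma$, so $\zeta$ and $\zeta'$ lie on the same disc. By \eqref{eq:transversal} and the choice of $b$,
\[
  \dist(x'-x,V)\ge c_0|\zeta'-\zeta|-4\lambda\ge\alpha(|\zeta'-\zeta|+4\lambda)\ge\alpha|x'-x|.
\]
Thus, within $B(x,r)$, the set $S_\zeta(Y(x_1))$ meets $F$ only in $F_\zeta$. Moreover, $B(x,r)$ contains $S_\zeta(B(x_1,\sigma/2))$. Applying \eqref{eq:lightcone} and \eqref{eq:heavyball} at $x_1$, we get
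\[
  \Theta(x,r)\le\frac{N^{-1}\mu(Y(x_1))}{N^{-1}\mu\bigl(B(x_1,\sigma/2)\bigr)}\lesssim\alpha^{-n}(\lambda/\sigma)^m.
\]

For smaller $r$, choose $l\in\N$ with $\lambda\sigma/2<\lambda^{-l}r\le\sigma/2$. The ball $B(x,r)$ meets only one of the copies of $F$ of generation $l$, so the same bound holds by self-similarity. Since $\sigma\ge\alpha^{C'}$, this proves \eqref{eq:sharp}.
\end{proof}

We return to Theorem \ref{thm:two}. For $0<\alpha<1$, let $K'$ be the largest number of lines through the origin whose pairwise angles exceed $2\arcsin\alpha$. Note that $K'\gtrsim\alpha^{1-n}$. The following is a self-similar version of the classical finite sets without large angles; see \cite{ES,EF}.

\begin{example}\label{ex:two}
There is a non-atomic measure $\mu$ on $\R^n$ such that
\[
  \min_\pm\mu\bigl(X^+(x,r,\pm\theta,\alpha)\bigr)\le2^{1-K'}\mu\bigl(B(x,r)\bigr)
\]
for all $x\in\spt(\mu)$, all $\theta\in S^{n-1}$, and all small $r>0$.
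\end{example}

\begin{proof}[Construction]
Let $\theta_1,\theta_2,\ldots$ run periodically through unit vectors spanning the $K'$ lines. For a small $\lambda\le1/4$, let $\mu$ be the distribution of $\sum_{i\ge1}\pm\lambda^i\theta_i$, where the signs are independent and uniform. Fix $x\in\spt(\mu)$, and let $F_i$ be the set of points whose sign sequence first differs from that of $x$ at position $i$. Then $\mu(F_i)=2^{-i}$. For $y\in F_i$ we have $\lambda^i<|y-x|<3\lambda^i$, and the direction of $y-x$ is within $O(\lambda)$ of one fixed vector among $\pm\theta_i$.

Choose $j$ with $3\lambda^{j+1}\le r<3\lambda^j$. The ball $B(x,r)$ contains $F_i$ for $i>j$ and misses $F_i$ for $i<j$. In particular, its measure is at least $2^{-j}$. If $\lambda$ is small enough, then at most one of $F_j,\ldots,F_{j+K'-1}$ meets the cones $X^+(x,\pm\theta,\alpha)$, and it meets only one of the two. The other cone has measure at most $\sum_{i\ge j+K'}2^{-i}=2^{1-K'}2^{-j}$ in $B(x,r)$.
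\end{proof}

\begin{remark}
Let $n\ge2$, and let $c$ be the best constant in Theorem \ref{thm:two}. We have shown that $\log(1/c)$ is comparable to $\alpha^{1-n}$ for small $\alpha$. In the plane, both $K$ and $K'$ are within $1$ of $\pi/(2\arcsin\alpha)$. Hence in that case
\[
  \log(1/c)=\frac{\pi}{2\arcsin\alpha}+O\bigl(\log(2/\alpha)\bigr).
\]
\end{remark}

For a fixed $s$, Corollary \ref{cor:sharp} determines the power of $\alpha$ only up to a bounded factor, which tends to $1$ as $s\downarrow m$. We have not been able to remove this factor.

\begin{question}
Let $1\le m<s<n$. Does $\log c_*(n,m,s,\alpha)/\log\alpha$ converge as $\alpha\downarrow0$, and if so, to what limit?
\end{question}

An answer seems to require knowing how few scales are needed for a configuration like the one in Lemma \ref{lem:discs}. The analogous problem with a single scale in the plane is the minimal distance problem for point--line pairs, whose exponent was recently determined in \cite{CPZ,Poh}.

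\end{document}
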